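\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{The exact boundary of Dobrushin's central limit theorem for non-homogeneous Markov chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider sums of $n$ uniformly bounded functions of a non-homogeneous Markov chain, the variances of the summands being bounded away from zero. Dobrushin proved in 1956 that the central limit theorem holds if the smallest one-step ergodicity coefficient is of larger order than $n^{-1/3}$. Peligrad obtained a version for the maximal correlation, at the cost of a logarithmic factor. Here we allow an arbitrary lower bound $a_i\in[0,1]$ for the coefficient of each step, and determine exactly which such bounds force the central limit theorem. They do so if and only if $\sum_i\min(a_{i-1},a_i)$ is of larger order than $L^2$, where $L$ is the length of the longest stretch on which the $a_i$ add up to less than $1$. The criterion is the same for Dobrushin's coefficient and for the maximal correlation, so the logarithm is unnecessary. For every choice of the $a_i$ we also find, up to constant factors, the largest possible error in the normal approximation. The extremal chains have finitely many states and reversible transition kernels.
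\end{abstract}

\noindent\textbf{Keywords:} non-homogeneous Markov chain; ergodicity coefficient; maximal correlation; central limit theorem; Berry--Esseen bound

\smallskip
\noindent\textbf{AMS 2020 Mathematics Subject Classifications:} 60J10, 60F05

\section{Introduction}

The Markov chains considered below run in discrete time and take their values in standard Borel spaces. Their initial distributions are arbitrary, and their transition kernels may change from step to step.

Seventy years ago, continuing work of Markov, Bernstein, Sapogov and Linnik, Dobrushin \cite{Dob} proved the basic central limit theorem (CLT) for triangular arrays of such chains. Suppose that the $n$ summands in the $n$th row are uniformly bounded, that their variances are bounded away from zero, and that every transition in that row has ergodicity coefficient at least $\alpha_n$. Then the CLT holds if
\begin{equation}\label{dob}
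n\alpha_n^3\to\infty .
\end{equation}
An example of Bernstein and Dobrushin shows that no weaker condition on $\alpha_n$ suffices.

Condition \eqref{dob} sees only the worst step. A single transition with coefficient zero violates it, however well the other steps mix. Also, the ergodicity coefficient is itself a worst case over pairs of states, and it vanishes for many chains whose maximal correlations are small. This leaves two questions.

\smallskip
(1) If each step has its own lower bound, exactly which bounds guarantee the CLT, and with what accuracy?

(2) Does the answer change if the bounds are imposed on the maximal correlations instead?
\smallskip

Sufficient conditions are known in both directions, notably those of Veretennikov and Nurieva \cite{VN1,VN2} and of Peligrad \cite{Pel}. As far as we know, no necessary and sufficient condition has been found, and the second question was unsettled even for constant bounds. We answer both. Theorem \ref{thmA} gives the criterion, for arrays and also for single infinite chains. Theorem \ref{thmB} gives the exact order of the worst error. In both, the two notions of dependence lead to the same answer.

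Section \ref{s2} reviews the coefficients and the earlier work, and Section \ref{s3} states the results. Section \ref{s4} constructs the chains used for the lower bounds. Section \ref{s5} contains preliminaries for the upper bound, which is proved in Section \ref{s6}. Section \ref{s7} combines the two.

\section{Dependence coefficients and earlier work}\label{s2}

\begin{notations}
We write $\|\cdot\|$ for the $L^2$ norm and for operator norms between $L^2$ spaces, and $\Phi$ for the standard normal distribution function.

A \emph{system} of length $n$ is a Markov chain $X_1,\dots,X_n$, with transition kernels $P_1,\dots,P_{n-1}$, together with bounded real measurable functions $f_1,\dots,f_n$. For a system, put
\[
S:=\sum_{i=1}^n\bigl(f_i(X_i)-Ef_i(X_i)\bigr),\qquad \sigma:=\|S\|,
\]
and, if $\sigma>0$,
\[
\Delta:=\sup_{x}\,|P(S\le\sigma x)-\Phi(x)| .
\]
\end{notations}

\begin{notations}
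The contraction coefficient and the maximal correlation of the $i$th step are
\[
\delta_i:=\sup_{x,y,B}|P_i(x,B)-P_i(y,B)|,\qquad
\rho_i:=\sup\bigl\|E[W\mid X_i]\bigr\| .
\]
The second supremum is over functions $W$ of $X_{i+1}$ with $EW=0$ and $\|W\|\le1$. The ergodicity coefficient is $1-\delta_i$. One always has
\begin{equation}\label{rhodelta}
\rho_i^2\le\delta_i ;
\end{equation}
see \cite{SV}. There is no reverse comparison. For instance, a stationary Gaussian autoregression with parameter $r\ne0$ has $\rho_i=|r|$ and $\delta_i=1$.
\end{notations}

\begin{remark}\label{history}
In this remark, $K$ is a bound for all $|f_i|$.

(A) Let $\alpha:=\min_i(1-\delta_i)$. Dobrushin's theorem gives the CLT when $K^{-2}\alpha^3\sum_i\var f_i(X_i)\to\infty$. Sethuraman and Varadhan \cite{SV} gave a short proof, based on Gordin's martingale decomposition \cite{Gor}, and an account of the Bernstein--Dobrushin example. Bounds for $\Delta$ of order $K/(\alpha\sigma)$ go back to Statulevi\v cius; see \cite{SS}.

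(B) Let $\lambda:=\min_i(1-\rho_i)$. Peligrad \cite{Pel} proved the CLT under the condition
\begin{equation}\label{pel}
\frac{K(1+|\log\lambda|)}{\lambda\sigma}\to0 .
\end{equation}
Her counterpart of \eqref{dob} is $n\lambda^3(1+|\log\lambda|)^{-2}\to\infty$.

(C) Veretennikov and Nurieva \cite{VN1,VN2} gave sufficient conditions which allow $\alpha$ to be much smaller than in \eqref{dob}. The condition in \cite{VN1} involves the two-step coefficient. Our results concern what can be deduced from one-step coefficients alone, and do not replace that theorem.

(D) For chains with uniform ellipticity or mixing there are finer limit theorems, such as the Berry--Esseen theorem of Dolgopyat and Hafouta \cite{DH}. See also \cite{HW}.
\end{remark}

\section{Formulation of the main results}\label{s3}

\begin{notations}\label{profile}
A \emph{profile} of length $n$ consists of numbers $a_1,\dots,a_{n-1}$ and $v_1,\dots,v_n$ in $[0,1]$. We set $a_0:=a_n:=1$ and
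\[
V:=\sum_{i=1}^n\min(a_{i-1},a_i)\,v_i .
\]

Split $\{1,\dots,n\}$, from left to right, into consecutive \emph{blocks} $J_1,\dots,J_m$. Each block ends as soon as the sum of $a_i$ over it is at least $1$. Thus
\begin{equation}\label{blocks}
\sum_{i\in J_j}a_i\ge1,\qquad \sum_{i:\ i,\,i+1\in J_j}a_i<1 .
\end{equation}
Let $\ell_j:=|J_j|$ and $L:=\max_j\ell_j$. Any interval that satisfies the second inequality in \eqref{blocks} has fewer than $2L$ elements. So, up to a factor $2$, $L$ is the largest length of such an interval. For $s>0$ define
\[
\Gamma(s):=\inf_{w\ge0}\Bigl[\frac ws+\frac1{s^3}\sum_{j:\ \ell_j>w}\ell_j^3\Bigr].
\]
The choice $w=L$ shows that $\Gamma(s)\le L/s$.

Let $\cC_\rho(K)$ be the class of systems of length $n$ such that, for all $i$,
\[
1-\rho_i^2\ge a_i,\qquad |f_i|\le K,\qquad \var f_i(X_i)\ge v_i .
\]
Define $\cC_\delta(K)$ in the same way, with $1-\delta_i\ge a_i$ as the first condition. By \eqref{rhodelta}, $\cC_\delta(K)\subset\cC_\rho(K)$.
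\end{notations}

An \emph{array} is a sequence of systems, the $n$th having length $n$. Call it \emph{regular} if its functions are uniformly bounded and the variances of all its summands are bounded away from zero. It \emph{satisfies the CLT} if $\sigma>0$ for all large $n$ and $\Delta\to0$.

\begin{theorem}\label{thmA}
For each $n$, let $a^{(n)}_1,\dots,a^{(n)}_{n-1}\in[0,1]$ be given. Let $V_n$ and $L_n$ be the corresponding values of $V$ and $L$, with all $v_i=1$. The following are equivalent.

(a) $V_n/L_n^2\to\infty$.

(b) Every regular array whose $n$th row has $1-\rho_i^2\ge a^{(n)}_i$ for all $i$ satisfies the CLT.

(c) Every regular array whose $n$th row has $1-\delta_i\ge a_i^{(n)}$ for all $i$ satisfies the CLT.

If (a) fails, there is a counterexample to (c) whose sums have no nondegenerate normal limit under any centering and scaling. If, in addition, $a^{(n)}_i$ does not depend on $n$, the rows of the counterexample can be taken to be the initial segments of one infinite chain with one sequence of functions.
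\end{theorem}

\begin{theorem}\label{thmB}
There are absolute constants $c,C>0$ such that for every profile with $V>0$ and every $K\ge5$,
\[
c\,\Psi\ \le\ \sup_{\cC_\delta(K)}\Delta\ \le\ \sup_{\cC_\rho(K)}\Delta\ \le\ CK^3\,\Psi,
\qquad\text{where } \Psi:=\min\{1,\Gamma(\sqrt V)\}.
\]
The lower bound is witnessed by a finite-state chain whose kernels are all reversible with respect to its initial law.
\end{theorem}

The positive assertions of these theorems come from an inequality involving the true variance.

\begin{theorem}\label{thmC}
There is an absolute constant $C$ such that for every profile, every $K>0$, and every system in $\cC_\rho(K)$, one has $\sigma^2\ge V/4$ and, if $\sigma>0$,
\[
\Delta\le C\,\Gamma(\sigma/K)\le CKL/\sigma .
\]
\end{theorem}

\begin{remark}
(A) Suppose $\lambda>0$ in Remark \ref{history}(B), and take $a_1=\dots=a_{n-1}=\lambda$. Then $L\le2/\lambda$, and Theorem \ref{thmC} gives
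\[
\Delta\le\frac{2CK}{\lambda\sigma}.
\]
So the logarithm in \eqref{pel} can be deleted, and Dobrushin's theorem holds as stated with $\lambda$ in place of $\alpha$.

In the following examples all $v_i=1$.

(B) If all $a_i=\alpha_n$, the criterion is \eqref{dob}, and the worst error has order $\min\{1,(n\alpha_n^3)^{-1/2}\}$.

(C) If the $a_i$ alternate between $1/2$ and $\alpha_n\le1/2$, the criterion is $n\alpha_n\to\infty$.

(D) Let $a_i=1/2$, except on one stretch of $\lfloor n^\theta\rfloor$ steps where $a_i=0$, with $0<\theta<1$. The CLT is guaranteed if and only if $\theta<1/2$. The worst error then has order $n^{-1/2}+n^{3\theta-3/2}$.
\end{remark}

\section{The building blocks}\label{s4}

We superpose two kinds of components. One supplies the required variances of the summands, but nearly cancels in the sum. The others make skewed excursions, which typically last for a fixed fraction of a block.

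Cancellation by alternation, and non-normality caused by a frozen stretch, both appear in the Bernstein--Dobrushin example \cite{Dob,SV}. Superposition of reversible components with rare excursions, at widely separated scales, is used by Bradley \cite{Bra} for stationary counterexamples. His components are independent. Ours share one clock, which keeps the ergodicity coefficients equal to the prescribed values.

In this section $(a_i)_{i\ge1}$ and $(v_i)_{i\ge1}$ are infinite sequences in $[0,1]$, $a_0=1$, and
\[
U_n:=\sum_{i=1}^n\min(a_{i-1},a_i)v_i .
\]

\begin{definition}\label{refresh}
Let $I_1,I_2,\dots$ be finitely or countably many disjoint finite intervals of positive integers, each satisfying
\begin{equation}\label{light}
\sum_{i:\ i,\,i+1\in I_j}a_i<1 .
\end{equation}
Let $\varepsilon_j,h_j\in[0,1]$. Let $\pi$ be the law of a vector $(\xi,\eta^{(1)},\eta^{(2)},\dots)$ with independent coordinates. Here $\xi$ is uniform on $\{-1,1\}$, and $\eta^{(j)}$ is a Bernoulli variable with parameter $\varepsilon_j/4$, minus its mean.

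Let $X_1$ have law $\pi$. At step $i$, independently of the past, a \emph{refreshment} occurs with probability $a_i$. If it occurs, $X_{i+1}$ is a new independent sample from $\pi$. Otherwise $X_{i+1}=X_i$. We write $\xi_i$ for the first coordinate of $X_i$.
\end{definition}

Every kernel of this chain is reversible with respect to $\pi$, and $\delta_i=1-a_i$. With finitely many intervals, the state space is finite.

\begin{lemma}\label{cancel}
There are real numbers $\beta_i$ with $\sqrt{v_i}\le|\beta_i|\le4$ such that for every $n$,
\[
\Bigl\|\sum_{i=1}^n\beta_i\xi_i\Bigr\|\le4\sqrt{U_n}+2(1-a_n).
\]
\end{lemma}

\begin{proof}
Put $i^*:=i$ if $a_{i-1}\le2a_i$, and $i^*:=i+1$ otherwise. In the second case $a_i<1/2$. In both cases
\begin{equation}\label{star}
a_{i^*-1}\le2\min(a_{i-1},a_i).
\end{equation}
Let $\kappa_k:=2\max\{\sqrt{v_i}:i^*=k\}$, an empty maximum being $0$. Define
\[
c_k:=(-1)^k\kappa_k,\qquad \beta_i:=c_i-(1-a_i)c_{i+1}.
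\]
Then $|\beta_i|=\kappa_i+(1-a_i)\kappa_{i+1}$, which lies between $\sqrt{v_i}$ and $4$.

With $\xi_0:=0$,
\[
\sum_{i=1}^n\beta_i\xi_i=\sum_{k=1}^nc_k\bigl(\xi_k-(1-a_{k-1})\xi_{k-1}\bigr)-(1-a_n)c_{n+1}\xi_n .
\]
The last term has norm at most $2(1-a_n)$. The terms of the sum on the right are martingale differences. By \eqref{star}, their variances add up to
\[
\sum_{k\le n}\kappa_k^2\bigl(1-(1-a_{k-1})^2\bigr)\le2\sum_{k\le n}a_{k-1}\kappa_k^2\le8\sum_{i\le n}a_{i^*-1}v_i\le16U_n .\qedhere
\]
\end{proof}

\begin{definition}\label{functions}
On the state space of Definition \ref{refresh}, let $f_i:=\beta_i\xi+h_j\eta^{(j)}$ if $i\in I_j$. Let $f_i:=\beta_i\xi$ if $i$ belongs to none of the intervals. Then
\[
Ef_i(X_i)=0,\qquad |f_i|\le5,\qquad \var f_i(X_i)\ge v_i .
\]
Put $b_j:=h_j|I_j|$ and $S_n:=\sum_{i\le n}f_i(X_i)$.
\end{definition}

\begin{lemma}\label{skew}
Suppose each $I_j$ is either contained in $[1,n]$ or disjoint from it, and let $j$ range over the intervals of the first kind. Suppose $s>0$ satisfies
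\[
\sqrt{U_n}+\tfrac12(1-a_n)\le s,\qquad \max_jb_j\le s,\qquad \sum_j\varepsilon_jb_j^2\le s^2 .
\]
Put $M:=\sum_j\varepsilon_jb_j^3$. Then $ES_n^2\le17s^2$, and
\[
-\im Ee^{itS_n}\ge Mt^3/1000\qquad\text{for }0\le t\le1/(20s).
\]
\end{lemma}

\begin{proof}
\textbf{Step A.} Let $\chi_q(x)=e^{-iqx}(1-q+qe^{ix})$ be the characteristic function of a centered Bernoulli variable with parameter $q\le1/4$. For $0\le x\le1$ write $\chi_q(x)=|\chi_q(x)|e^{-i\theta_q(x)}$, with $\theta_q$ continuous and $\theta_q(0)=0$. Differentiation gives
\[
\theta_q'(x)=\frac{q(1-q)(1-2q)(1-\cos x)}{1-2q(1-q)(1-\cos x)} .
\]
Here $(1-q)(1-2q)\in[3/8,1]$ and $1-\cos x\in[0.45x^2,0.5x^2]$, and the denominator lies in $[13/16,1]$. Hence
\begin{equation}\label{phase}
qx^3/20\le\theta_q(x)\le qx^3/4 .
\end{equation}
Also $1-|\chi_q(x)|\le qx^2/2$, because the variable is centered with variance at most $q$.

\textbf{Step B.} The refreshments divide $[1,n]$ into runs $r$. Put
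\[
A_r:=\sum_{i\in r}\beta_i,\qquad B_{rj}:=h_j|r\cap I_j|,\qquad q_j:=\varepsilon_j/4,
\]
so that $\sum_rB_{rj}=b_j$. Given the refreshment times, the values of the chain on different runs are independent, with law $\pi$. By Lemma \ref{cancel}, $E\sum_rA_r^2=\|\sum_{i\le n}\beta_i\xi_i\|^2\le16s^2$. Therefore
\begin{equation}\label{second}
ES_n^2\le E\Bigl[\sum_rA_r^2+\sum_{r,j}q_jB_{rj}^2\Bigr]\le17s^2 .
\end{equation}

For $0\le t\le1/(20s)$, the conditional characteristic function of $S_n$ is $R\,e^{-i\vartheta}$, where
\[
R:=\prod_r\cos(tA_r)\prod_{r,j}|\chi_{q_j}(tB_{rj})|,\qquad
\vartheta:=\sum_{r,j}\theta_{q_j}(tB_{rj}).
\]
For numbers $z_k\in[-1,1]$ one has $1-\prod z_k\le\sum(1-z_k)$. So \eqref{second} gives $E(1-R)\le9t^2s^2\le9/400$. By \eqref{phase}, and since $M\le s^3$,
\[
0\le\vartheta\le Mt^3/16\le1 .
\]

\textbf{Step C.} Let $N_j$ be the number of runs that meet $I_j$. By \eqref{light}, $EN_j<2$. By convexity,
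\[
E\sum_rB_{rj}^3\ge b_j^3\,EN_j^{-2}\ge b_j^3/4 .
\]
Thus $E\vartheta\ge Mt^3/320$ by \eqref{phase}. Since $0.8x\le\sin x\le x$ on $[0,1]$,
\[
-\im Ee^{itS_n}=E\sin\vartheta-E[(1-R)\sin\vartheta]
\ge Mt^3\Bigl(\frac{0.8}{320}-\frac{9}{400\cdot16}\Bigr)\ge\frac{Mt^3}{1000}.\qedhere
\]
\end{proof}

\section{Preliminaries for the upper bound}\label{s5}

Fix a profile and a system in $\cC_\rho(K)$. Adjoin a constant variable $X_{n+1}$, and write $\bar f_i:=f_i(X_i)-Ef_i(X_i)$.

Because of cancellation, $\sigma^2$ can be far smaller than $\sum_i\|\bar f_i\|^2$. The main point of this section is that $S$ can nevertheless be cut into short pieces whose variances add up to at most $9\sigma^2$.

\begin{notations}
As in \cite{Gor,SV}, define
\[
g_i:=E\Bigl[\sum_{k=i}^n\bar f_k\Bigm|X_i\Bigr],\quad g_{n+1}:=0,\qquad
d_1:=g_1,\quad d_{i+1}:=g_{i+1}-E[g_{i+1}\mid X_i].
\]
The $d_i$ are martingale differences, and
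\begin{equation}\label{gordin}
\bar f_i=g_i-E[g_{i+1}\mid X_i]=g_i-g_{i+1}+d_{i+1},\qquad S=\sum_{i=1}^nd_i .
\end{equation}
\end{notations}

The first lemma is the variance estimate of \cite{SV}, with the coefficients kept inside the sum.

\begin{lemma}\label{variance}
One has $\ \sigma^2\ge\sum_{i=0}^{n}a_i\|g_{i+1}\|^2\ge V/4$.
\end{lemma}

\begin{proof}
For $1\le i<n$,
\[
\|d_{i+1}\|^2=\|g_{i+1}\|^2-\|E[g_{i+1}\mid X_i]\|^2\ge a_i\|g_{i+1}\|^2 .
\]
Since $d_1=g_1$ and $\sigma^2=\sum\|d_i\|^2$, the first inequality follows. By \eqref{gordin}, $v_i\le2\|g_i\|^2+2\|g_{i+1}\|^2$. Multiplying by $\min(a_{i-1},a_i)$ and summing gives the second.
\end{proof}

\begin{notations}\label{cuts}
Let $N:=\lceil m/4\rceil$, $s_0:=0$ and $s_N:=n$. For $1\le k<N$, let $s_k$ be an index $i\in J_{4k}$ at which $\|g_{i+1}\|$ is smallest. Define
\[
Y_k:=X_{s_k+1}\quad(0\le k\le N),\qquad
F_k:=\sum_{s_{k-1}<i\le s_k}\bar f_i\quad(1\le k\le N).
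\]
The interval $(s_{k-1},s_k]$ meets only blocks $J_j$ with $4k-4\le j\le4k$. Let $j(k)$ be the index of a longest block that it meets, and put $K_k:=10K\ell_{j(k)}$. Then $|F_k|\le K_k$, and each $j$ equals $j(k)$ for at most two values of $k$.

Let $H_k$ be the space of complex square-integrable functions of $Y_k$.
\end{notations}

\begin{lemma}\label{pieces}
(i) If $W\in H_k$ and $EW=0$, then $\|E[W\mid Y_{k-1}]\|\le\|W\|/4$.

(ii) $\sum_{k=1}^N\|F_k\|^2\le9\sigma^2$.

(iii) Split $\{1,\dots,N\}$ into consecutive nonempty intervals, and let $D_1,D_2,\dots$ be the sums of the $F_k$ over them. Then $\sigma^2\le4\sum_r\|D_r\|^2$.
\end{lemma}

\begin{proof}
(i) For $k=N$ one has $W=0$. For $k<N$, the interval $(s_{k-1},s_k]$ contains three whole blocks. By the Markov property and \eqref{blocks}, the contraction factor is at most
\[
\prod_{s_{k-1}<i\le s_k}\rho_i\le\prod_{s_{k-1}<i\le s_k}e^{-a_i/2}\le e^{-3/2}<1/4 .
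\]

(ii) For $1\le k<N$, the choice of $s_k$ and \eqref{blocks} give
\[
\|g_{s_k+1}\|^2\le\sum_{i\in J_{4k}}a_i\|g_{i+1}\|^2 .
\]
Hence $\sum_{k=0}^N\|g_{s_k+1}\|^2\le\sigma^2$ by Lemma \ref{variance}. By \eqref{gordin},
\[
F_k=g_{s_{k-1}+1}-g_{s_k+1}+\sum_{s_{k-1}<i\le s_k}d_{i+1}.
\]
For each of the three terms, the squared norms add up over $k$ to at most $\sigma^2$. This proves (ii).

(iii) For $r<r'$, part (i) and the Markov property give
\[
|ED_rD_{r'}|\le4^{-(r'-r-1)}\|D_r\|\,\|D_{r'}\| .
\]
So $\sigma^2\le(1+8/3)\sum_r\|D_r\|^2$.
\end{proof}

\begin{notations}
Fix a real $t$. Define contractions $T_k:H_k\to H_{k-1}$ by
\[
T_kW:=E[e^{itF_k}W\mid Y_{k-1}].
\]
By the Markov property, $Ee^{itS}=E[T_1\cdots T_N1]$. Put
\[
x_k:=|t|K_k,\qquad y_k:=|t|\,\|F_k\|\le x_k,\qquad
\cE(p,q):=\sum_{j,k=p}^q2^{-|j-k|}x_ky_j^2 .
\]
\end{notations}

The next lemma is a non-homogeneous form of Nagaev's perturbation argument \cite{Nag}. We need its error term to depend on the individual numbers $x_k$, and not only on their maximum.

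\begin{lemma}\label{perturb}
Suppose $x_k\le1/20$ for $p\le k\le q$, and let $D:=F_p+\dots+F_q$.

(i) Let $u\in H_q$ satisfy $Eu=0$ and $\gamma:=\|u\|\le1$. Then
\[
T_p\cdots T_q(1+u)=e^{\omega}(1+u'),
\]
where $Eu'=0$, $\|u'\|\le1$, and the complex number $\omega$ satisfies
\[
\bigl|\omega+\tfrac12t^2\|D\|^2\bigr|\le150\,\cE(p,q)+4\gamma .
\]

(ii) $\|T_p\cdots T_q\|\le\exp\bigl(6-\tfrac12t^2\|D\|^2+150\,\cE(p,q)\bigr)$.
\end{lemma}

\begin{proof}
Write $e_k:=e^{itF_k}-1$ and $\Pi_kW:=E[W\mid Y_{k-1}]-EW$. The map $\Pi_k$ is an $L^2$ contraction. On centered elements of $H_k$ its norm is at most $1/4$. Also
\[
|e_k|\le x_k,\qquad\|e_k\|\le y_k,\qquad\|e_k-itF_k\|\le x_ky_k/2 .
\]

\textbf{Step A. A recursion.} Start with $u_q:=u$. Given a centered $u_k\in H_k$ with $\|u_k\|\le1$, let $\mu_k:=E[T_k(1+u_k)]$. Then
\begin{equation}\label{mu}
\mu_k-1=E(e_k-itF_k)+E(e_ku_k),\qquad
|\mu_k-1|\le\tfrac12y_k^2+y_k\|u_k\|\le\tfrac1{10}.
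\end{equation}
Define the centered variable $u_{k-1}$ by $T_k(1+u_k)=\mu_k(1+u_{k-1})$. Equivalently,
\begin{equation}\label{rec}
\mu_ku_{k-1}=\Pi_ku_k+\Pi_ke_k+\Pi_k(e_ku_k).
\end{equation}
It follows that
\[
\|u_{k-1}\|\le\tfrac{10}9\bigl(\tfrac3{10}\|u_k\|+y_k\bigr)\le\tfrac12\|u_k\|+2y_k\le1 ,
\]
so the recursion continues. We take $u':=u_{p-1}$ and $\omega:=\sum_{k=p}^q\log\mu_k$, with principal logarithms.

For $p\le k\le q$ put
\[
z_k:=2^{k-q}\gamma+\sum_{j=p}^q2^{-|j-k|}y_j\ \ge\ y_k .
\]
Iterating the bound on $\|u_{k-1}\|$, and then using \eqref{mu}, we obtain
\begin{equation}\label{zbound}
\|u_k\|\le4z_k,\qquad|\mu_k-1|\le5y_kz_k .
\end{equation}

\textbf{Step B. The linear part of $u_k$.} Let $G_k:=E[F_{k+1}+\dots+F_q\mid Y_k]$, with $G_q=0$. By the Markov property,
\begin{equation}\label{G}
G_{k-1}=\Pi_k(F_k+G_k),\qquad
\|D\|^2=\sum_{k=p}^q\bigl(EF_k^2+2EF_kG_k\bigr).
\end{equation}
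Put $r_k:=u_k-itG_k$. From \eqref{rec} and \eqref{G},
\[
r_{k-1}=\Pi_kr_k+(1-\mu_k)u_{k-1}+\Pi_k(e_k-itF_k)+\Pi_k(e_ku_k).
\]
By \eqref{zbound} and $\|u_{k-1}\|\le1$, this gives $\|r_{k-1}\|\le\frac12\|r_k\|+10x_kz_k$. Since $r_q=u$,
\[
\|r_k\|\le2^{k-q}\gamma+20\sum_{j=k+1}^q2^{k-j}x_jz_j .
\]
Multiply by $y_k$, sum, and interchange the sums:
\begin{equation}\label{rsum}
\sum_{k=p}^qy_k\|r_k\|\le\frac\gamma{10}+20\sum_{j=p}^qx_jz_j^2 .
\end{equation}

\textbf{Step C. The exponent.} By \eqref{mu},
\begin{align*}
&\mu_k-1+\tfrac12t^2\bigl(EF_k^2+2EF_kG_k\bigr)\\
&\qquad=E\bigl(e_k-itF_k+\tfrac12t^2F_k^2\bigr)+E\bigl[(e_k-itF_k)u_k\bigr]+itE(F_kr_k).
\end{align*}
The right side has modulus at most
\[
\tfrac16x_ky_k^2+2x_ky_kz_k+y_k\|r_k\|\le3x_kz_k^2+y_k\|r_k\| .
\]
Moreover $|\log\mu_k-(\mu_k-1)|\le|\mu_k-1|^2\le25y_k^2z_k^2\le2x_kz_k^2$. Summing, and using \eqref{G} and \eqref{rsum}, we get
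\[
\bigl|\omega+\tfrac12t^2\|D\|^2\bigr|\le\frac{\gamma}{10}+25\sum_{k=p}^qx_kz_k^2 .
\]
By the Cauchy--Schwarz inequality,
\[
z_k^2\le2\cdot4^{k-q}\gamma^2+6\sum_{j=p}^q2^{-|j-k|}y_j^2 .
\]
So the preceding bound is at most $\gamma/10+10\gamma^2/3+150\,\cE(p,q)$. This proves (i).

\textbf{Step D.} Let $W\in H_q$ with $\|W\|\le1$. Write
\[
W=(EW-1)\cdot1+\bigl(1+(W-EW)\bigr),
\]
and apply (i) with $u=0$ and with $u=W-EW$. We have $|EW-1|\le2$ and $\|1+u'\|\le2$. Since $6e^4<e^6$, (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{s6}

The variance bound is in Lemma \ref{variance}. Suppose $\sigma>0$. The bound on $\Delta$ is proved in four steps.

\medskip
\textbf{Step 1. The total error.} Fix $w\ge0$, put $w':=10Kw$, and let
\[
\Theta:=w'\sigma^2+\sum_{k:\ K_k>w'}K_k^3>0 .
\]
By Notations \ref{cuts},
\begin{equation}\label{Theta}
\Theta\le10Kw\sigma^2+2000K^3\sum_{j:\ \ell_j>w}\ell_j^3 .
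\end{equation}
Since $\|F_j\|\le K_j$, for all $j$ and $k$ we have
\[
K_k\|F_j\|^2\le w'\|F_j\|^2+K_k^3\,\mathbf 1(K_k>w')+K_j^3\,\mathbf 1(K_j>w').
\]
Together with Lemma \ref{pieces}(ii), this gives $\cE(1,N)\le27|t|^3\Theta$.

Let $\tau:=10^{-7}\sigma^2/\Theta$, and suppose from now on that $|t|\le\tau$. Then
\begin{equation}\label{range}
|t|w'\le10^{-7},\qquad|t|^3\Theta\le10^{-7}\sigma^2t^2 .
\end{equation}
Call an index $k$ \emph{long} if $x_k>1/20$, and let $\nu$ be the number of long indices. By \eqref{range}, every long index has $K_k>w'$. Hence
\begin{equation}\label{long}
\nu\le8000|t|^3\Theta,\qquad\sum_{k\text{ long}}x_k^2\le20|t|^3\Theta .
\end{equation}

\medskip
\textbf{Step 2. The case $\nu=0$.} Lemma \ref{perturb}(i), with $u=0$, gives $Ee^{itS}=e^\omega$, where
\[
|\omega+\sigma^2t^2/2|\le4050|t|^3\Theta\le\sigma^2t^2/4 .
\]
Since $|e^z-1|\le|z|e^{|z|}$,
\[
\bigl|Ee^{itS}-e^{-\sigma^2t^2/2}\bigr|\le4050|t|^3\Theta\,e^{-\sigma^2t^2/4}.
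\]

\medskip
\textbf{Step 3. The case $\nu\ge1$.} Deleting the long indices leaves at most $2\nu$ maximal intervals. Let $D_1,D_2,\dots$ be the sums of the $F_k$ over them. Apply Lemma \ref{pieces}(iii) to the partition consisting of these intervals and the long singletons. With \eqref{long}, it gives
\[
t^2\sum_r\|D_r\|^2\ge\sigma^2t^2/4-20|t|^3\Theta .
\]
Use Lemma \ref{perturb}(ii) on each of the maximal intervals, and $\|T_k\|\le1$ at each long index. The quantities $\cE(p,q)$ for these intervals add up to at most $\cE(1,N)$. Thus
\[
|Ee^{itS}|\le\exp\bigl(12\nu-\sigma^2t^2/8+4060|t|^3\Theta\bigr)\le e^{-\sigma^2t^2/16},
\]
by \eqref{long} and \eqref{range}. In the present case $8000|t|^3\Theta\ge1$, and therefore
\begin{equation}\label{cf}
\bigl|Ee^{itS}-e^{-\sigma^2t^2/2}\bigr|\le16000|t|^3\Theta\,e^{-\sigma^2t^2/16}.
\end{equation}

\medskip
\textbf{Step 4. Smoothing.} By Steps 2 and 3, \eqref{cf} holds for all $|t|\le\tau$. Esseen's smoothing inequality \cite[Section XVI.3]{Fel} states that
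\[
\Delta\le\frac1\pi\int_{-\tau}^{\tau}\frac{|Ee^{itS}-e^{-\sigma^2t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,\sigma\tau}.
\]
Both terms are at most an absolute constant times $\Theta/\sigma^3$. Insert \eqref{Theta} and take the infimum over $w$. This gives $\Delta\le C\,\Gamma(\sigma/K)$. \qed

\section{Proofs of Theorems \ref{thmB} and \ref{thmA}}\label{s7}

To apply Section \ref{s4} to a profile of length $n$, we extend the profile by $a_i=1$ and $v_i=0$ for $i>n$. Then $U_n=V$ and $a_n=1$.

\medskip
\textbf{Step 1. The upper bound in Theorem \ref{thmB}.} The function $\Gamma$ is nonincreasing, and $\Gamma(s/r)\le r^3\Gamma(s)$ for $r\ge1$. By Theorem \ref{thmC}, every system in $\cC_\rho(K)$ has $\sigma\ge\sqrt V/2$, and hence $\Delta\le8CK^3\Gamma(\sqrt V)$. Also $\Delta\le1$. The middle inequality of the theorem follows from \eqref{rhodelta}.

\medskip
\textbf{Step 2. Parameters for the lower bound.} Use Definitions \ref{refresh} and \ref{functions} with
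\[
I_j=J_j,\qquad s=\sqrt V,\qquad h_j=\min(1,s/\ell_j).
\]
Condition \eqref{light} holds by \eqref{blocks}, and $b_j=\min(\ell_j,s)$. The resulting system belongs to $\cC_\delta(5)$. We claim that the $\varepsilon_j$ can be chosen so that
\begin{equation}\label{choice}
\sum_j\varepsilon_jb_j^2\le s^2,\qquad M=\sum_j\varepsilon_jb_j^3\ge\Psi s^3/2 .
\end{equation}

If some $\ell_j\ge s$, take $\varepsilon_j=1$ for one such $j$, and $0$ for all other indices. Then $M=s^3$.

Otherwise $b_j=\ell_j$ for all $j$. If $\sum_j\ell_j^2\le s^2$, take every $\varepsilon_j=1$. The choice $w=0$ shows that $s^3\Gamma(s)\le M$.

In the remaining case, let $w$ be the smallest of the block lengths for which $\sum_{\ell_j>w}\ell_j^2\le s^2$. Then $\sum_{\ell_j\ge w}\ell_j^2>s^2$. Take $\varepsilon_j=1$ if $\ell_j>w$, and $\varepsilon_j=0$ if $\ell_j<w$. Choose the other $\varepsilon_j$ so that $\sum_j\varepsilon_j\ell_j^2=s^2$. Then $M\ge ws^2$ and $M\ge\sum_{\ell_j>w}\ell_j^3$, so $s^3\Gamma(s)\le2M$. This proves \eqref{choice}.

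\medskip
\textbf{Step 3. The lower bound in Theorem \ref{thmB}.} Put $\tau:=1/(20s)$. Let $Z$ be standard normal, and let $W$ have the Fej\'er density, whose characteristic function is $(1-|t|/\tau)_+$. Take $S,Z,W$ independent. Conditioning on $W$ gives
\[
\Delta\ge P(S+W\le0)-P(\sigma Z+W\le0)=P(S+W\le0)-\tfrac12 .
\]
By the inversion formula of Gil-Pelaez \cite{GP}, the right side equals
\[
-\frac1\pi\int_0^\tau\Bigl(1-\frac t\tau\Bigr)\frac{\im Ee^{itS}}{t}\,dt .
\]
By Lemma \ref{skew}, this is at least $M\tau^3/(12000\pi)$. By \eqref{choice}, that is at least an absolute positive constant times $\Psi$. Theorem \ref{thmB} is proved.

\medskip
\textbf{Step 4. In Theorem \ref{thmA}, (a) implies (b), and (b) implies (c).} After multiplying by a constant, we may assume that a regular array has all variances at least $1$ and all $|f_i|\le K$. Under (a) and the hypothesis of (b), Theorem \ref{thmC} gives, for large $n$,
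\[
\sigma>0,\qquad \Delta\le2CKL_n/\sqrt{V_n}\to0 .
\]
The second implication follows from \eqref{rhodelta}.

\medskip
\textbf{Step 5. A test for non-normality.} Suppose that Lemma \ref{skew} applies along a subsequence of values of $n$, with parameters $s(n)$ and $M(n)$ such that $M(n)/s(n)^3$ is bounded away from zero.

The variables $S_n/s(n)$ are centered and bounded in $L^2$. Along a further subsequence they converge in distribution, and the limit law has mean zero. By Lemma \ref{skew}, its characteristic function is not real at the point $1/20$. So that law is neither degenerate nor normal. By the convergence of types theorem \cite[Theorem 14.2]{Bil}, no centering and scaling of the $S_n$ yields a nondegenerate normal limit.

\medskip
\textbf{Step 6. The counterexample for arrays.} Suppose (a) fails. Then there is $B\ge1$ such that $\sqrt{V_n}\le BL_n$ for infinitely many $n$. In row $n$ use Definitions \ref{refresh} and \ref{functions} with a single interval, a longest block, and with $\varepsilon_1=h_1=1$. The array is regular and has $1-\delta_i=a^{(n)}_i$. For the indicated $n$, Lemma \ref{skew} applies with $s=BL_n$ and $M=L_n^3$. By Step 5 this is the required counterexample. In particular, (c) implies (a).

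\medskip
\textbf{Step 7. The counterexample for one infinite chain.} Suppose that (a) fails and that $a_i^{(n)}=a_i$ for all $i<n$. Apply Section \ref{s4} to the infinite sequence $(a_i)$ itself, with all $v_i=1$. Now $V_n=U_{n-1}+a_{n-1}\ge U_n$.

If $U_\infty:=\lim U_n$ is finite, use the single interval $I_1=\{1\}$, with $\varepsilon_1=h_1=1$. Lemma \ref{skew} applies for every $n$, with $s=\sqrt{U_\infty}+1$ and $M=1$. Step 5 settles this case.

Suppose instead that $U_\infty=\infty$. Then $V_n\to\infty$ and $\sum a_i=\infty$. The rule in Notations \ref{profile} splits the positive integers into finite blocks, and the blocks of the $n$th profile are their nonempty intersections with $[1,n]$. Since (a) fails, there is $\zeta\in(0,1]$ such that $L_n\ge\zeta\sqrt{V_n}$ for infinitely many $n$.

Put $n_0:=0$. Among those values of $n$, choose $n_1<n_2<\cdots$ so that $V_{n_1}\ge1$ and $V_{n_{k+1}}\ge2V_{n_k}$, and so that a longest block $I_k$ of the $n_k$th profile lies in $(n_{k-1},n_k]$. The last requirement can be met because $L_n\to\infty$ along these values, while only finitely many blocks meet $[1,n_{k-1}]$. Take
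\[
\varepsilon_k=1,\qquad h_k=\zeta\sqrt{V_{n_k}}/|I_k|\le1,\qquad\text{so that}\quad b_k=\zeta\sqrt{V_{n_k}}.
\]
At time $n_k$, the intervals $I_1,\dots,I_k$ lie in $[1,n_k]$, and the others are disjoint from it. Also $\sum_{j\le k}b_j^2\le2V_{n_k}$. Hence Lemma \ref{skew} applies with $s=2\sqrt{V_{n_k}}$ and $M\ge b_k^3=(\zeta/2)^3s^3$. Step 5 completes the proof of Theorem \ref{thmA}. \qed

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, New York, 1995.

\bibitem{Bra} R. C. Bradley, On a boundary of the central limit theorem for strictly stationary, reversible Markov chains, arXiv preprint, November 2024.

\bibitem{Dob} R. L. Dobrushin, Central limit theorem for nonstationary Markov chains I, II, \emph{Theory Probab. Appl.} 1 (1956), 65--80, 329--383.

\bibitem{DH} D. Dolgopyat and Y. Hafouta, A Berry--Esseen theorem and Edgeworth expansions for uniformly elliptic inhomogeneous Markov chains, \emph{Probab. Theory Related Fields} 186 (2023), 439--476.

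\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, New York, 1971.

\bibitem{GP} J. Gil-Pelaez, Note on the inversion theorem, \emph{Biometrika} 38 (1951), 481--482.

\bibitem{Gor} M. I. Gordin, The central limit theorem for stationary processes, \emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.

\bibitem{HW} Y. Hafouta and B. Williams, Limit theorems for inhomogeneous $\phi$-mixing Markov chains, arXiv:2510.15323.

\bibitem{Nag} S. V. Nagaev, Some limit theorems for stationary Markov chains, \emph{Theory Probab. Appl.} 2 (1957), 378--406.

\bibitem{Pel} M. Peligrad, Central limit theorem for triangular arrays of non-homogeneous Markov chains, \emph{Probab. Theory Related Fields} 154 (2012), 409--428.

\bibitem{SS} L. Saulis and V. A. Statulevi\v cius, \emph{Limit Theorems for Large Deviations}, Kluwer, Dordrecht, 1991.

\bibitem{SV} S. Sethuraman and S. R. S. Varadhan, A martingale proof of Dobrushin's theorem for non-homogeneous Markov chains, \emph{Electron. J. Probab.} 10 (2005), 1221--1235.

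\bibitem{VN1} A. Veretennikov and A. Nurieva, On Dobrushin's central limit theorem for non-homogeneous Markov chain array scheme (in Russian), arXiv:2406.16156.

\bibitem{VN2} A. Veretennikov and A. Nurieva, On conditions for Dobrushin's central limit theorem for non-homogeneous Markov chains, arXiv:2506.07287.

\end{thebibliography}

\end{document}
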